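\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Noetherianity for isomeric matrices]{A short proof of noetherianity\\ for isomeric matrices}
\author{Claude}
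\date{Autonomous unpublished manuscript}
\subjclass[2020]{13E05, 13A50, 17B10}

\begin{document}

\begin{abstract}
Nagpal, Sam, and Snowden classified the equivariant ideals in the coordinate ring of the space of infinite isomeric (or queer) matrices, and showed that finitely generated equivariant modules over this ring are noetherian. We give short proofs of both theorems. The second is proved by induction on generators, using a functor that restricts a module to block diagonal matrices with an identity block. From representation theory we need only Sergeev's decomposition of tensor space, the Pieri rule, and the Cauchy decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The ring of polynomial functions on infinite matrices is not noetherian, but it behaves like a noetherian ring when row and column operations are taken into account. Its equivariant ideals were determined by de Concini, Eisenbud, and Procesi \cite{CEP}, and the ascending chain condition for equivariant modules was proved by Nagpal, Sam, and Snowden \cite{NSS1}. In \cite{NSS2}, the latter authors obtained both results for isomeric matrices, that is, for maps of super vector spaces that respect a given odd involution. Their arguments pass through the Hecke--Clifford category and the non-polynomial representation theory of the infinite isomeric Lie superalgebra. Our aim is to give direct proofs that need neither.

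\subsection{Statement of results}

Write $\fq$ for the infinite isomeric Lie superalgebra, and $\bV$ and $\bW$ for the standard representations of the two factors of $\fg=\fq\times\fq$. The ring in question is $A=\Sym(\bU)$, where $\bU=2^{-1}(\bV\otimes\bW)$ is the half tensor product; all definitions are recalled in \S\ref{s:prelim}. As a representation, $A$ is a direct sum of simple representations $A_\lambda$, one for each strict partition $\lambda$. The first theorem describes how these summands multiply.

\begin{theorem}[{\cite[Theorem 1.1]{NSS2}}] \label{thm:ideals}
The ideal generated by $A_\lambda$ is the sum of the $A_\mu$ over all strict partitions $\mu\supseteq\lambda$.
\end{theorem}

By an $A$-module we always mean a $\fg$-equivariant module that is a polynomial representation of $\fg$. Finite generation is understood equivariantly. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{NSS2}}] \label{thm:noeth}
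Every submodule of a finitely generated $A$-module is finitely generated.
\end{theorem}

Here is the idea. We show that for every finitely generated module $M$, each $\Tor_i^A(M,\bC)$ has finite length. If $M$ has non-zero annihilator, this follows quickly from Theorem~\ref{thm:ideals}. In general, we restrict $M$ to the matrices of the form
\[
\begin{pmatrix} 1_n & 0 \\ 0 & \ast \end{pmatrix}.
\]
These form another copy of the space of infinite isomeric matrices, so the result is again an $A$-module $\Sigma_nM$. There is a natural map $\eta\colon M\to\Sigma_nM$. Unless the top degree generators of $M$ split off a free summand, both $\Sigma_nM$ and $\coker\eta$ have fewer generators of that degree than $M$ does, for a suitable $n$. Induction then shows that $\ker\eta$ is finitely generated. This kernel vanishes at the identity matrix, which forces it to have non-zero annihilator, and so we are back in the first case.

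\subsection{Relation to previous work}

The only earlier proof of Theorem~\ref{thm:noeth} that we know is the one in \cite{NSS2}. It trivializes modules near the identity matrix with the help of a supergroup of triangular matrices. It then identifies the quotient of the module category by the torsion modules with the category of algebraic representations of $\fq$. Finally, it uses the work of Grantcharov and Serganova \cite{GS} on injectives in that category to control the derived section functor. None of these steps occurs here, and we quote no result of \cite{NSS2} or \cite{GS}. On the other hand, we do not recover the description of the quotient category, which is of independent interest.

Several of our ingredients come from earlier work.
\begin{itemize}
\item The use of Tor groups and the treatment of modules with non-zero annihilator (Corollary~\ref{cor:bounded} and Lemma~\ref{lem:torsion}) follow \cite{NSS1,NSS2}. Lemma~\ref{lem:spread} is a variant of \cite[Proposition 2.2]{NSS1}.
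\item The closest precedent for Proposition~\ref{prop:reduce} is Snowden's \cite[Proposition 3.1]{Sn}, which descends from \cite{Dr,BDES}. That result concerns integral $\GL$-algebras, and replaces the algebra by a shifted and localized one. Our algebra has nilpotents, and we specialize the extra variables instead, so that the ring stays the same throughout the induction.
\item Induction through the map from a module to its shift is a standard method for $\mathbf{FI}$-modules; see \cite{CEFN,Na,Li}.
\item Lemma~\ref{lem:euler} is modeled on the familiar proof that, in characteristic zero, a horizontal section of a connection that vanishes at a point vanishes to infinite order there.
\item Theorem~\ref{thm:ideals} is deduced from the Pieri rule in \cite{NSS2} as well. Our shortcut is a form of the classical fact that products of matrix coefficients are matrix coefficients of the tensor product.
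\end{itemize}

\subsection{Outline}

Definitions and quoted results are collected in \S\ref{s:prelim}, and Theorem~\ref{thm:ideals} is proved in \S\ref{s:ideals}. In \S\ref{s:local} we treat submodules that vanish at the identity matrix, and in \S\ref{s:shift} we study $\Sigma_n$. The induction is carried out in \S\ref{s:noeth}.

\subsection{Notation}

We work over $\bC$. Tensor, symmetric, and exterior powers obey the sign rule, subrepresentations are $\mathbf{Z}/2$-graded, and maps of representations are even. The following symbols recur.
\begin{center}
\begin{tabular}{rl}
$[n]$ & the set $\{1,\dots,n\}$ \\
$\ell(\lambda)$ & the number of non-zero parts of $\lambda$ \\
$E\{n\}$ & the part of $E$ involving only indices in $[n]$ (\S\ref{ss:weights}) \\
$|A|$ & the ring underlying $A$, with the action of $\fg$ forgotten \\
$\ol{M}$ & the representation $M/A_+M$ of generators of $M$ (\S\ref{ss:A}) \\
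$\fm$ & the ideal of $|A|$ at the identity matrix (\S\ref{s:local})
\end{tabular}
\end{center}

\section{Isomeric algebras} \label{s:prelim}

\subsection{The isomeric Lie superalgebra}

Let $\bV$ have a basis of even vectors $e_1,e_2,\dots$ and odd vectors $f_1,f_2,\dots$, and let $\alpha$ be the involution exchanging $e_i$ and $f_i$. The Lie superalgebra $\fq$ consists of the finite matrices that supercommute with $\alpha$. It has a basis of even operators $X_{ij}$ and odd operators $Y_{ij}$, where
\begin{equation} \label{eq:XY}
X_{ij}e_k=\delta_{jk}e_i,\qquad X_{ij}f_k=\delta_{jk}f_i,\qquad
Y_{ij}e_k=-\delta_{jk}f_i,\qquad Y_{ij}f_k=\delta_{jk}e_i.
\end{equation}
Let $\bW$ be a second copy of $\bV$. The first factor of $\fg=\fq\times\fq$ acts on $\bV$ and the second acts on $\bW$.

\subsection{Polynomial representations}

A representation of $\fg$ is {\bf polynomial} if it is a subquotient of a direct sum of tensor spaces $\bV^{\otimes p}\otimes\bW^{\otimes q}$ and their parity shifts. We use the following standard facts, in which simple representations are identified up to parity shift. The references work in finite rank, and the statements here are their direct limits.
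\begin{itemize}
\item[(R1)] The $\fq$-representation $\bV^{\otimes d}$ is semisimple of finite length. Its distinct simple constituents are the representations $T_\lambda$ of highest weight $\lambda$, where $\lambda$ runs over the strict partitions of $d$. The $\fg$-representation $T_\lambda\otimes T_\mu$ is simple unless $\ell(\lambda)$ and $\ell(\mu)$ are both odd, in which case it is a sum of two copies of one simple representation. See \cite{Se} and \cite[\S3.1, Theorem 3.49]{CW1}.
\item[(R2)] (Pieri rule.) The constituents of $T_\lambda\otimes\bV$ are exactly the $T_\mu$ with $\mu$ a strict partition obtained from $\lambda$ by adding one box. This follows from the character formula \cite[Theorem 3.51]{CW1} and \cite[III, (8.15)]{Ma}.
\end{itemize}
In particular, polynomial representations of $\fg$ are semisimple, and each simple one is a summand of some $T_\lambda\otimes T_\mu$. We call $(\lambda,\mu)$ its {\bf type}.

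\subsection{Weights} \label{ss:weights}

The elements $(X_{ij},X_{ij})$ span a copy of $\mathfrak{gl}_\infty$ in $\fg$. Its action on a polynomial representation $E$ integrates to $\GL=\bigcup_n\GL_n(\bC)$. This group action preserves subrepresentations and commutes with maps of representations. Permutations of the positive integers, which we always take to move finitely many points, act through their permutation matrices.

Under the diagonal torus of $\GL$, the space $E$ is a sum of weight spaces. A weight is a sequence $w=(w_1,w_2,\dots)$ of non-negative integers. Its {\bf support} is the finite set $\{i : w_i\neq0\}$ and its {\bf degree} is $\sum_i w_i$. The degree gives a decomposition $E=\bigoplus_d E_d$ into subrepresentations.

Let $E\{n\}$ be the sum of the weight spaces with support in $[n]$. It is stable under the $X_{ij}$ and $Y_{ij}$ with $i,j\le n$. The functor $E\mapsto E\{n\}$ is exact and commutes with tensor products, and $E\{n\}$ is finite dimensional when $E$ has finite length.

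We call $E$ {\bf bounded} if there is an $n$ such that every simple constituent has a type $(\lambda,\mu)$ with $\ell(\lambda),\ell(\mu)\le n$. Each such constituent $S$ has $\lambda+\mu$ as a weight, and so $S\{n\}\ne0$. Hence a bounded $E$ has finite length if all the $E\{n\}$ are finite dimensional. By (R2), tensoring with a representation of finite length preserves boundedness.

\subsection{The algebra $A$} \label{ss:A}

Fix a square root $\zeta$ of $-1$. The operator $\alpha\otimes\alpha$ on $\bV\otimes\bW$ commutes with $\fg$ and has square $-1$. Its $\zeta$-eigenspace is $\bU=2^{-1}(\bV\otimes\bW)$, and $A=\Sym(\bU)$. We need one more standard fact.
\begin{itemize}
\item[(R3)] (Cauchy decomposition \cite[Theorem 3.1]{CW2}.) We have $A=\bigoplus_\lambda A_\lambda$, where $\lambda$ runs over the strict partitions and $A_\lambda$ is simple of type $(\lambda,\lambda)$.
\end{itemize}

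Write $\bW=\bW^{\rm ev}\oplus\bW^{\rm odd}$. Since $\alpha\otimes\alpha$ exchanges $\bV\otimes\bW^{\rm ev}$ and $\bV\otimes\bW^{\rm odd}$, the projection $\bU\to\bV\otimes\bW^{\rm ev}$ is bijective. It commutes with $\GL$ and with the first copy of $\fq$. Let $x_{ij},y_{ij}\in\bU$ correspond to $e_i\otimes e_j$ and $f_i\otimes e_j$. Then $A$ is the free supercommutative algebra on the even variables $x_{ij}$ and the odd variables $y_{ij}$. For fixed $j$, the span $\bV_j$ of the $x_{ij}$ and $y_{ij}$ is a copy of $\bV$ for the first $\fq$, via $e_i\mapsto x_{ij}$ and $f_i\mapsto y_{ij}$. The subalgebra $A\{n\}$ is generated by the variables with $i,j\le n$. It is finite over $\bC[x_{ij}]_{i,j\le n}$, and thus noetherian.

An {\bf $A$-module} is a polynomial representation $M$ of $\fg$ with an $|A|$-module structure for which $A\otimes M\to M$ is a map of representations. Submodules and ideals of $A$ are required to be $\fg$-stable; ideals of $|A|$ are not. We say $M$ is {\bf finitely generated} if it is a quotient of $A\otimes E$ with $E$ of finite length. In that case $M\{n\}$ is a finitely generated $A\{n\}$-module in the ordinary sense.

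Let $A_+$ be the ideal generated by the variables, and put $\ol M=M/A_+M$. By semisimplicity, some subrepresentation $E\subset M$ maps isomorphically to $\ol M$. Induction on degree shows that $A\otimes E\to M$ is onto. Thus $M$ is finitely generated if and only if $\ol M$ has finite length.

\section{Classification of ideals in $A$} \label{s:ideals}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
We first show that $A_\lambda\bU$ is the sum of the $A_\mu$ with $\mu$ obtained from $\lambda$ by adding one box. It is a subrepresentation of $A$, so by (R3) it is a sum of certain $A_\mu$. Restrict to the first copy of $\fq$. Then $A_\mu$ is the $T_\mu$-isotypic component of $A$, so we must decide which $T_\mu$ occur in $A_\lambda\bU$. By (R2), it is enough to see that $A_\lambda\bU$ is a quotient of a sum of copies of $T_\lambda\otimes\bV$, and that it contains a copy of $T_\lambda\otimes\bV$.

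The first assertion is clear. For the second, let $d=|\lambda|$. The spaces $\bV_j$ involve disjoint sets of variables, so the product $\bV_1\cdots\bV_d\subset A$ is isomorphic to $\bV^{\otimes d}$. By (R1) it contains a copy $T$ of $T_\lambda$, which necessarily lies in $A_\lambda$. Then $T\,\bV_{d+1}\cong T_\lambda\otimes\bV$ lies in $A_\lambda\bU$.

The ideal generated by $A_\lambda$ is $\sum_k A_\lambda\bU^k$. It remains to note that any strict $\mu\supsetneq\lambda$ can be reached from $\lambda$ one box at a time through strict partitions: at each step, add a box to the first row that differs from the corresponding row of $\mu$.
\end{proof}

\begin{corollary} \label{cor:bounded}
A finitely generated $A$-module with non-zero annihilator is bounded.
\end{corollary}

\begin{proof}
The annihilator $\fa$ is an ideal of $A$, so it contains some $A_\lambda$. A strict partition with at least $\lambda_1$ parts contains the staircase $(\lambda_1,\lambda_1-1,\dots,1)$, and hence contains $\lambda$. So $A/\fa$ is bounded by Theorem~\ref{thm:ideals}. The module is a quotient of $(A/\fa)\otimes E$ with $E$ of finite length.
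\end{proof}

\section{Local structure at the identity matrix} \label{s:local}

\subsection{Statement of results}

For $a\in A$, let $a(I)\in\bC$ be the value of $a$ at $x_{ij}=\delta_{ij}$, $y_{ij}=0$. Let $\fm$ be the kernel of this evaluation. It is the ideal of $|A|$ generated by the $y_{ij}$ and the elements $z_{ij}=x_{ij}-\delta_{ij}$, and it is stable under permutations.

\begin{proposition} \label{prop:local}
Let $M$ be a finitely generated $A$-module, and let $L$ be a finite length subrepresentation of $M$ contained in $\fm M$. Then $L$ is annihilated by a non-zero element of $\bC[x_{ij}]$.
\end{proposition}

\begin{corollary} \label{cor:value}
Let $E$ have finite length. Every non-zero submodule $K$ of $A\otimes E$ contains an element $k$ whose value $k(I)\in E$ is non-zero.
\end{corollary}

\begin{proof}
Otherwise the proposition applies to a simple subrepresentation of $K$. This is impossible, since $A\otimes E$ is free over the domain $\bC[x_{ij}]$.
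\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Choose $d$ so that $L$ lives in degrees $\le d$. The support of any weight of $L$ then has at most $d$ elements.

\begin{lemma} \label{lem:euler}
For some $n\ge d$, there is a non-zero $a\in\bC[x_{ij}]_{i,j\le n}$ that annihilates $L\{n\}$.
\end{lemma}

\begin{proof}
Since $L\{d\}$ is finite dimensional, we can choose $n\ge d$ with $L\{d\}\subset\fn N$, where $N=M\{n\}$ and $\fn=\fm\cap A\{n\}$. Permutations of $[n]$ preserve $\fn N$, and they can move the support of any weight of $L\{n\}$ into $[d]$. Hence $L\{n\}\subset\fn N$.

Using the first copy of $\fq$, define an operator on $N$, and on $A\{n\}$, by
\[
\theta=\sum_{i,j\le n}\big(z_{ji}X_{ij}+y_{ji}Y_{ij}\big).
\]
It is even, and satisfies $\theta(bt)=\theta(b)t+b\,\theta(t)$ for $b\in A\{n\}$ and $t\in N$. Moreover, $\theta(N)\subset\fn N$ and $\theta(L\{n\})\subset\fn L\{n\}$. For $k,l\le n$, the formulas \eqref{eq:XY} give
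\[
\theta(z_{kl})=\sum_{i\le n}(z_{ki}x_{il}-y_{ki}y_{il})\equiv z_{kl},\qquad
\theta(y_{kl})=\sum_{i\le n}(z_{ki}y_{il}+y_{ki}x_{il})\equiv y_{kl}
\]
modulo $\fn^2$. The space $\fn^rN$ is spanned by products of $r$ of these generators with an element of $N$. The Leibniz rule therefore gives
\[
\theta(t)\equiv rt \pmod{\fn^{r+1}N}\qquad\text{for all } t\in\fn^rN.
\]
Suppose $L\{n\}\subset\fn^rN$ for some $r\ge1$. For $t\in L\{n\}$ we have $\theta(t)\in\fn L\{n\}\subset\fn^{r+1}N$, and so $rt\in\fn^{r+1}N$. By induction, $L\{n\}\subset\fn^rN$ for all $r$.

Now $N$ is a finitely generated module over $R=\bC[x_{ij}]_{i,j\le n}$. Put $\fn_0=\fn\cap R$. A product of more than $n^2$ of the odd variables of $A\{n\}$ is zero, so $\fn^{r+n^2}N\subset\fn_0^rN$. Thus $L\{n\}\subset\bigcap_r\fn_0^rN$. By Krull's intersection theorem \cite[Corollary 5.4]{Ei}, this intersection is annihilated by some $a\in1+\fn_0$.
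\end{proof}

\begin{lemma} \label{lem:spread}
With $n$ and $a$ as above, a power of $a$ annihilates $L$.
\end{lemma}

\begin{proof}
Let $M'$ be the set of elements of $M$ annihilated by a power of $a$. If $a^rt=0$ and $Z\in\fg$, then
\[
a^{r+1}Zt=Z(a^{r+1}t)-(r+1)(Za)a^rt=0.
\]
So $M'$ is a subrepresentation. It contains $L\{d\}$, whose translates under permutations span $L$, and thus it contains $L$. As $L\{n+d\}$ is finite dimensional, it is annihilated by a single power $a^r$. The support of any weight of $L$ can be moved into $[n+d]$ by a permutation fixing $[n]$ pointwise. Such a permutation fixes $a$, and so $a^rL=0$.
\end{proof}

The two lemmas prove Proposition~\ref{prop:local}.

\section{The shift functor} \label{s:shift}

\subsection{Shifts of representations}

Let $n\ge0$ and let $E$ be a polynomial representation. Write $\Sh_nE$ for the space $E$ with $\fg$ acting through the self-embedding that adds $n$ to both subscripts of each $X_{ij}$ and $Y_{ij}$. The representation $\Sh_n\bV$ is the sum of $\bV$ and a finite dimensional trivial representation, and likewise for $\bW$. Hence $\Sh_nE$ is polynomial, and has finite length if $E$ does. A vector of weight $w$ in $E$ has degree $\sum_{i>n}w_i$ in $\Sh_nE$.

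When $E$ is a tensor space, the substitution $e_i\mapsto e_{i+n}$, $f_i\mapsto f_{i+n}$ defines a map of representations
\[
s\colon E\to\Sh_nE.
\]
On $E\{m\}$ it agrees with any permutation that takes $i$ to $i+n$ for all $i\le m$. It therefore passes to subquotients, and is defined for every polynomial $E$ by this same description. In particular, $s$ is natural and compatible with tensor products. It maps $E$ bijectively onto the sum of the weight spaces with support disjoint from $[n]$. Consequently:
\begin{equation} \label{eq:top}
\parbox{0.8\textwidth}{if $E$ lives in degrees $\le d$ then so does $\Sh_nE$, and $s$ restricts to an isomorphism $E_d\to(\Sh_nE)_d$.}
\end{equation}

\subsection{Shifts of modules}

Let $J_n$ be the ideal of $|A|$ generated by the $z_{ij}$ and $y_{ij}$ with $\min(i,j)\le n$. The variables with $i,j\le n$ are invariant in $\Sh_nA$, and those with exactly one index in $[n]$ span the subrepresentation $(\Sh_n\bU)_1$. Thus $J_n$ is a subrepresentation of $\Sh_nA$. The algebra homomorphism $s\colon A\to\Sh_nA$ adds $n$ to the indices of each variable, so it induces an equivariant isomorphism $A\to(\Sh_nA)/J_n$.

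For an $A$-module $M$, define
\[
\Sigma_nM=(\Sh_nM)/J_nM,
\]
with $A$ acting through $s$. This is an $A$-module, and $s$ induces a natural map of $A$-modules
\[
\eta\colon M\to\Sigma_nM.
\]
The functor $\Sigma_n$ preserves surjections. We have $\Sigma_n(A\otimes E)=A\otimes\Sh_nE$, and under this identification $\eta=1\otimes s$. In particular, $\Sigma_n$ preserves finite generation.

\begin{lemma} \label{lem:kernel}
The kernel of $\eta$ is contained in $\fm M$.
\end{lemma}

\begin{proof}
If $\eta(t)=0$ then $s(t)\in J_nM\subset\fm M$. But $s(t)$ is the image of $t$ under a permutation, and permutations preserve $\fm M$.
\end{proof}

\subsection{Reducing the generators}

Let $M$ be a non-zero finitely generated module. Its {\bf complexity} is the pair $c(M)=(d,l)$, where $d$ is the top degree of $\ol M$ and $l$ is the length of $\ol M_d$. Put $c(0)=(0,0)$. We order complexities lexicographically, which is a well-order.

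\begin{proposition} \label{prop:reduce}
For a non-zero finitely generated $A$-module $M$, at least one of the following holds.
\begin{enumerate}
\item[(a)] We have $M\cong(A\otimes F)\oplus M'$, with $F$ of finite length and $c(M')<c(M)$.
\item[(b)] For some $n$, both $\Sigma_nM$ and the cokernel of $\eta\colon M\to\Sigma_nM$ have smaller complexity than $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=(A\otimes E)/K$ with $E\cong\ol M$, and let $d$ be the top degree of $E$. If $K\subset A\otimes E_{<d}$, then (a) holds with $F=E_d$ and $M'=(A\otimes E_{<d})/K$.

Otherwise, $K$ has non-zero projection to $A\otimes E_d$. By Corollary~\ref{cor:value}, there is $k\in K$ such that $v=k(I)$ has non-zero degree $d$ component $v_d$. Choose $n$ with $k\in A\{n\}\otimes E\{n\}$, so that $v\in E\{n\}$.

Let $I_n$ be the point at which $x_{11},\dots,x_{nn}$ equal $1$ and all other variables vanish. The kernel of evaluation at $I_n$ is generated by $J_n$ and $s(A_+)$. Therefore
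\[
\ol{\Sigma_nM}=(\Sh_nE)/K(I_n),
\]
where $K(I_n)$ is the subrepresentation of $\Sh_nE$ formed by the values at $I_n$ of elements of $K$.

Let $g\in\GL$ take $e_i$ to $e_i+e_{i+n}$ for $i\le n$, and fix $e_i$ for $i>n$. For $i,j\le n$ we have
\[
gx_{ij}=x_{ij}+x_{i+n,j}+x_{i,j+n}+x_{i+n,j+n},
\]
and the same for $y_{ij}$. Hence $(gb)(I_n)=b(I)$ for all $b\in A\{n\}$. It follows that $K(I_n)$ contains $(gk)(I_n)=gv$.

Next, if $u\in E\{n\}$ is homogeneous of degree $r$, then $gu$ equals $s(u)$ plus terms of degree $<r$ in $\Sh_nE$. Indeed, it suffices to check this for a tensor product of basis vectors, where it is seen by multiplying out. So the degree $d$ component of $gv$ in $\Sh_nE$ is $s(v_d)$. This is a non-zero element of $K(I_n)$. By \eqref{eq:top}, the representation $\ol{\Sigma_nM}$ lives in degrees $\le d$, and its degree $d$ part is a proper quotient of $E_d$. Thus $c(\Sigma_nM)<c(M)$.

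Finally, $\coker\eta$ is a quotient of $\Sigma_nM$, so its complexity is at most $c(\Sigma_nM)$. This proves (b).
\end{proof}

\section{Proof of the noetherianity theorem} \label{s:noeth}

For an $A$-module $M$, the groups $H_i(M)=\Tor_i^A(M,\bC)$ are the homology of the Koszul complex $M\otimes\bigwedge^\bullet\bU$, and so are polynomial representations. Following \cite{NSS1}, we say that $M$ has property {\bf (FT)} if every $H_i(M)$ has finite length. As $H_0(M)=\ol M$, this implies finite generation. The module $A\otimes F$ has (FT) when $F$ has finite length. If two terms of a short exact sequence have (FT), then the long exact sequence shows that the third does too.

\begin{theorem} \label{thm:FT}
Every finitely generated $A$-module has property (FT).
\end{theorem}

We begin with a special case.

\begin{lemma} \label{lem:torsion}
A finitely generated $A$-module $N$ with non-zero annihilator has property (FT).
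\end{lemma}

\begin{proof}
By Corollary~\ref{cor:bounded}, $N$ is bounded. Hence so are $N\otimes\bigwedge^i\bU$ and its subquotient $H_i(N)$. Applying $(-)\{n\}$ to the Koszul complex gives
\[
H_i(N)\{n\}=\Tor_i^{A\{n\}}(N\{n\},\bC).
\]
This is finite dimensional, since $N\{n\}$ is finitely generated over the noetherian ring $A\{n\}$. By \S\ref{ss:weights}, $H_i(N)$ has finite length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FT}]
We use induction on the complexity of the module $M$, which we may assume is non-zero. In case (a) of Proposition~\ref{prop:reduce}, both summands of $M$ have (FT).

In case (b), $\Sigma_nM$ and $\coker\eta$ have (FT) by induction, and therefore so does $\im\eta$. Put $N=\ker\eta$. The exact sequence
\[
H_1(\im\eta)\to H_0(N)\to H_0(M)
\]
shows that $N$ is generated by a subrepresentation $L$ of finite length. We have $L\subset\fm M$ by Lemma~\ref{lem:kernel}. By Proposition~\ref{prop:local}, a non-zero element of $\bC[x_{ij}]$ annihilates $L$, and hence $N$. So $N$ has (FT) by Lemma~\ref{lem:torsion}. Since $M$ is an extension of $\im\eta$ by $N$, it has (FT) as well.
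\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Let $N$ be a submodule of a finitely generated module $M$. Both $M$ and $M/N$ have (FT) by Theorem~\ref{thm:FT}. Hence $N$ has (FT), and in particular is finitely generated.
\end{proof}

\end{document}
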